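\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cat}{\mathscr}
\newcommand{\C}{\mathscr{C}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Mod}[1]{\mathrm{Mod}_{#1}}
\newcommand{\loc}[1]{\mathrm{loc}\langle #1\rangle}
\newcommand{\locid}[1]{\mathrm{locid}\langle #1\rangle}
\newcommand{\thick}[1]{\mathrm{thick}\langle #1\rangle}
\newcommand{\thickid}[1]{\mathrm{thickid}\langle #1\rangle}
\DeclareMathOperator{\Locid}{Locid}
\DeclareMathOperator{\Smashid}{Smashid}
\DeclareMathOperator{\Thickid}{Thickid}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\renewcommand{\theenumi}{\alph{enumi}}

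\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Descent of tensor ideals via restriction of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthel, Castellana, Heard, Naumann, Pol and Sanders that localizing and smashing ideals descend along a descendable commutative algebra $A$, and that thick ideals do so when $A$ is compact. Extending an ideal is the same as taking its preimage under the forgetful functor, and this reduces each of the three statements to a few lines. No descent of $\infty$-categories is used. The same observation recovers their results on Balmer spectra and stratification, and shows that their coequalizer of spectral spaces is always a coequalizer of topological spaces.
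\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\C$ be a \emph{big tt-$\infty$-category}, that is, a presentably symmetric monoidal stable $\infty$-category. One can try to classify the ideals of $\C$ by extending scalars to a commutative algebra $A$ and then deciding which ideals of $A$-modules come from $\C$. Balmer \cite{Bal16} did this for thick ideals when $A$ is separable. Barthel, Castellana, Heard, Naumann, Pol and Sanders \cite{BCHNPS} treated algebras which are \emph{descendable}, meaning that the thick ideal generated by $A$ contains the unit $\unit$. Their main theorem \cite[Theorem~A]{BCHNPS} is the following, in which all maps are induced by base change.

\begin{thmx}\label{thm:A}
Let $\C$ be a big tt-$\infty$-category and let $A\in\CAlg(\C)$ be descendable.
\begin{enumerate}
\item The posets of localizing ideals form a split equalizer
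\[
\Locid(\C)\to\Locid(\Mod{A}(\C))\rightrightarrows\Locid(\Mod{A\otimes A}(\C)).
\]
\item The posets of smashing ideals form an equalizer
\[
\Smashid(\C)\to\Smashid(\Mod{A}(\C))\rightrightarrows\Smashid(\Mod{A\otimes A}(\C)).
\]
\item If $\C$ is rigidly-compactly generated and $A$ is compact, then the posets of thick ideals of compact objects form an equalizer
\[
\Thickid(\C^c)\to\Thickid(\Mod{A}(\C)^c)\rightrightarrows\Thickid(\Mod{A\otimes A}(\C)^c).
\]
\end{enumerate}
\end{thmx}

In \cite{BCHNPS}, parts (a) and (c) are proved for rigidly-compactly generated $\C$, by a series of lemmas on generators of ideals and a diagram chase. Part (b) is proved separately and rests on much more. It uses Mathew's equivalence $\C\simeq\operatorname{Tot}\Mod{A^{\otimes\bullet+1}}(\C)$ \cite[Proposition~3.22]{Mat16}, which comes from the Barr--Beck--Lurie theorem. It also uses Lurie's identification of idempotent objects with idempotent commutative algebras, the compatibility of these with limits of $\infty$-categories, and a truncation of the totalization. Aoki's adjunction \cite{Aok26} gives another proof of the compatibility with limits, but that route still needs Mathew's equivalence.

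Our proof uses none of these results. Write $F$ for base change along $A$ and $U$ for the forgetful functor. For a localizing ideal $\cat I$, the bar resolution gives
\[
\locid{F(\cat I)}=U^{-1}(\cat I).
\]
So the maps in (a) are preimage maps. If we also use preimages to split them, the identities of a split equalizer can be read off directly. Parts (b) and (c) then only require that $\cat I$ be smashing, or compactly generated, whenever its extension is. For (b), the objects which decompose with respect to $\cat I$ form a thick ideal containing $A$, and hence $\unit$. For (c), we restrict the compact generators.

The proof occupies Sections~\ref{sec:base}--\ref{sec:thick}. Apart from the formal properties of module categories, it cites only Neeman's lemma on compact objects. Descent of the telescope conjecture \cite[Theorem~B]{BCHNPS} is an immediate consequence.

The last two sections are not needed for Theorem~\ref{thm:A}. They show that the same formula also gives Theorems C--F of \cite{BCHNPS}. For the Balmer spectrum it gives more:

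\begin{thmx}\label{thm:B}
Let $\C$ be rigidly-compactly generated and let $A\in\CAlg(\C)$ be compact. Then
\[
\Spc(\Mod{A\otimes A}(\C)^c)\rightrightarrows\Spc(\Mod{A}(\C)^c)\to\supp(A)
\]
is a coequalizer in sets, in topological spaces and in spectral spaces.
\end{thmx}

The spectral statement is \cite[Theorem~C]{BCHNPS}. The topological one is due to Balmer \cite[Theorem~3.14]{Bal16} when $A$ is separable of finite degree, and we have not seen it stated for general compact $A$.

\subsection*{Relation to earlier work}
We claim no novelty for the individual ingredients. The formula for $\locid{F(\cat I)}$ is a close relative of Lurie's description of modules as a relative tensor product \cite[Theorem~4.8.4.6]{HA}, and is presumably known to experts. The idea of splitting the fork in (a) by the identity \eqref{eq:BC} below is from \cite[\S8]{BCHNPS}, where injectivity of base change is traced to Mathew; see also \cite[Theorem~1.1]{Gom25}. The use of $U$ on compact generators is from \cite[\S10]{BCHNPS}. Our argument for (b) adapts the way nilpotence is used to show that a localization is smashing, as in \cite{Bou79} and the Hopkins--Ravenel theorem \cite[Chapter~8]{Rav92}. Related descent theorems for semiorthogonal decompositions are proved in \cite{Ela12,BS20,AE21}, and descent of the telescope conjecture along other coverings is proved in \cite{Lia26}.

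\subsection*{Conventions}
Subcategories are full and replete, and $\Hom$ denotes maps in the homotopy category. We write $\loc{-}$, $\locid{-}$, $\thick{-}$ and $\thickid{-}$ for the localizing subcategory, localizing ideal, thick subcategory and thick ideal generated by a collection of objects. Posets of ideals may be large, and are formed in a larger universe.

\section{Base change}\label{sec:base}

From now on $\C$ is a big tt-$\infty$-category and $A\in\CAlg(\C)$.

\begin{recollection}
Base change $F\colon\C\to\Mod{A}(\C)$ is symmetric monoidal. Its right adjoint $U$ is conservative and preserves colimits, and
\begin{equation}\label{eq:proj}
U(m\otimes_A Fx)\simeq Um\otimes x,\qquad\text{in particular}\qquad UFx\simeq A\otimes x.
\end{equation}
Every module $m$ is the colimit of its bar resolution, whose terms are the free modules $F(A^{\otimes k}\otimes Um)$ for $k\geq0$. See \cite[\S\S4.2, 4.4, 4.5 and Example~4.7.2.7]{HA}. Localizing subcategories are closed under all colimits, since these are built from coproducts and cofibers.
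\end{recollection}

\begin{notation}
For $\cat I\in\Locid(\C)$ put $F_*\cat I\coloneqq\locid{F(\cat I)}$. Since $F$ is monoidal and preserves colimits, the preimage $F^{-1}$ takes localizing ideals to localizing ideals. In particular, $F_*\locid{\cat E}=\locid{F(\cat E)}$ for any collection of objects $\cat E$.
\end{notation}

\begin{lemma}\label{lem:key}
For every localizing ideal $\cat I$ of $\C$ we have $F_*\cat I=U^{-1}\cat I$.
\end{lemma}

\begin{proof}
Suppose $Um\in\cat I$. The terms of the bar resolution of $m$ lie in $F(\cat I)$, so $m\in F_*\cat I$. Moreover, for any module $n$, the object $U(n\otimes_A m)$ is a colimit of the objects $Un\otimes A^{\otimes k}\otimes Um\in\cat I$. Thus the localizing subcategory $U^{-1}\cat I$ is an ideal. It contains $F(\cat I)$ by \eqref{eq:proj}, so it contains $F_*\cat I$.
\end{proof}

\begin{corollary}\label{cor:retract}
If $A$ is descendable, then $F^{-1}F_*\cat I=\cat I$.
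\end{corollary}

\begin{proof}
By Lemma~\ref{lem:key}, $F^{-1}F_*\cat I=\{x\mid A\otimes x\in\cat I\}$, which contains $\cat I$. If $A\otimes x\in\cat I$, then the thick ideal $\{y\mid y\otimes x\in\cat I\}$ contains $A$, hence $\unit$.
\end{proof}

\begin{notation}\label{not:GH}
Let $G,H\colon\Mod{A}(\C)\to\Mod{A\otimes A}(\C)$ be base change along the two units $A\to A\otimes A$, and let $V,W$ be their respective right adjoints. Then $UV\simeq UW$ is the forgetful functor to $\C$, and
\begin{equation}\label{eq:BC}
VH\simeq FU,
\end{equation}
since both sides send $m$ to $A\otimes m$ with $A$ acting on the first factor.

Each of $G$ and $H$ is itself base change along the algebra $FA\in\CAlg(\Mod{A}(\C))$ \cite[Corollary~3.4.1.9]{HA}. This algebra is descendable, because multiplication splits its unit. So Lemma~\ref{lem:key} and Corollary~\ref{cor:retract} apply to $G$ and $H$.
\end{notation}

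\section{Descent for localizing ideals}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
By Lemma~\ref{lem:key}, the maps $F_*,G_*,H_*$ are $U^{-1},V^{-1},W^{-1}$. Hence $G_*F_*=(UV)^{-1}=(UW)^{-1}=H_*F_*$. Corollary~\ref{cor:retract} and \eqref{eq:BC} give
\[
F^{-1}F_*=\id,\qquad H^{-1}H_*=\id,\qquad H^{-1}G_*=(VH)^{-1}=(FU)^{-1}=F_*F^{-1}.
\]
These identities say that the order-preserving maps $F^{-1}$ and $H^{-1}$ split the fork.
\end{proof}

\begin{remark}\label{rem:restrict}
Explicitly, $F_*$ is an order embedding, and if $G_*\cat L=H_*\cat L$ then
\[
\cat L=H^{-1}H_*\cat L=H^{-1}G_*\cat L=F_*(F^{-1}\cat L).
\]
The equalizer therefore restricts to any class of localizing ideals which is preserved by base change and which contains $\cat I$ whenever it contains $F_*\cat I$.
\end{remark}

\begin{remark}
The version of (a) for arbitrary $A$ in \cite[\S8]{BCHNPS} follows in the same way. Put $\cat I^\flat\coloneqq\locid{A\otimes\cat I}$. Since $Um$ is a retract of $A\otimes Um$, this is the localizing ideal generated by the objects $Um$ that lie in $\cat I$. Hence $F_*\cat I^\flat=F_*\cat I$ and $(F^{-1}F_*\cat I)^\flat=\cat I^\flat$. Replacing $F^{-1}$ by $(F^{-1}(-))^\flat$ in the proof gives a split equalizer whose first term is the poset of ideals with $\cat I=\cat I^\flat$.
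\end{remark}

\section{Descent for smashing ideals}

\begin{definition}
A triangle $e\to\unit\to f$ is \emph{idempotent} if $e\otimes f=0$. An ideal is \emph{smashing} if it equals $\ker(f\otimes-)$ for such a triangle.
\end{definition}

\begin{remark}\label{rem:smashing}
This is the description of smashing ideals that \cite[\S9]{BCHNPS} works with. In the rigidly-compactly generated case it is equivalent to the one by coproduct-preserving localizations \cite[Theorem~3.5]{BF11}. We need two facts about $\cat I=\ker(f\otimes-)$.
\begin{enumerate}
\item Base change sends $\cat I$ to the smashing ideal $\ker(Ff\otimes_A-)$. By \eqref{eq:proj} and Lemma~\ref{lem:key}, this ideal is $U^{-1}\cat I=F_*\cat I$.
\item If $x\in\cat I$, then $\Hom(x,f\otimes z)=0$ for all $z$. Indeed, the composite of such a map with the equivalence $f\otimes z\to f\otimes f\otimes z$ factors through $f\otimes x=0$.
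\end{enumerate}
\end{remark}

The next lemma is a tensor version of a standard fact \cite[Lemma~3.1]{Bon89}.

\begin{lemma}\label{lem:star}
Let $\cat I$ and $\cat N$ be thick ideals of $\C$ with $\Hom(\cat I,\cat N)=0$. The objects $y$ that fit in a triangle $i\to y\to n$ with $i\in\cat I$ and $n\in\cat N$ form a thick ideal $\cat I*\cat N$.
\end{lemma}

\begin{proof}
Closure under shifts and under tensoring with objects of $\C$ is clear. Given two such triangles and a map $y\to y'$, the composite $i\to y\to y'\to n'$ vanishes, so $i\to y'$ lifts to $i'$. The $3\times3$ lemma then gives a triangle
\[
\cone(i\to i')\to\cone(y\to y')\to\cone(n\to n'),
\]
which proves closure under cones. Finally, let $x$ be a summand of $y\in\cat I*\cat N$. The object $z=\coprod_{\mathbb N}y\simeq y\otimes\coprod_{\mathbb N}\unit$ lies in $\cat I*\cat N$ and satisfies $z\simeq z\oplus x$. So $x$ is the cone of an endomorphism of $z$.
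\end{proof}

\begin{proposition}\label{prop:smashing}
Let $A$ be descendable and let $\cat I\in\Locid(\C)$. If $F_*\cat I$ is smashing, then so is $\cat I$.
\end{proposition}

\begin{proof}
Consider the thick ideal
\[
\cat N\coloneqq\{y\in\C\mid\Hom(x,y\otimes z)=0\text{ for all }x\in\cat I,\ z\in\C\}.
\]
Let $e\to A\to f$ be an idempotent triangle of $A$-modules with $F_*\cat I=\ker(f\otimes_A-)$. Then $Ue\in\cat I$ by Lemma~\ref{lem:key}. Also $Uf\in\cat N$, since for $x\in\cat I$ we have
\[
\Hom(x,Uf\otimes z)\cong\Hom_A(Fx,f\otimes_AFz)=0
\]
by \eqref{eq:proj} and Remark~\ref{rem:smashing}(b). Thus the thick ideal $\cat I*\cat N$ contains $A$, and hence $\unit$.

Choose a triangle $e_0\to\unit\to f_0$ with $e_0\in\cat I$ and $f_0\in\cat N$. Then $f_0\otimes\cat I\subseteq\cat I\cap\cat N=0$, so the triangle is idempotent and $\cat I\subseteq\ker(f_0\otimes-)$. Conversely, if $f_0\otimes x=0$ then $x\simeq e_0\otimes x\in\cat I$.
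\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Apply Remark~\ref{rem:restrict}, using Remark~\ref{rem:smashing}(a) and Proposition~\ref{prop:smashing}.
\end{proof}

\section{Descent for thick ideals and the telescope conjecture}\label{sec:thick}

In the rest of the paper $\C$ is rigidly-compactly generated: it is compactly generated, and its compact objects are exactly the dualizable ones.

\begin{recollection}\label{rec:neeman}
Neeman's lemma \cite[Lemma~2.2]{Nee92} says that $\loc{\cat E}\cap\C^c=\thick{\cat E}$ for any set $\cat E$ of compact objects. Hence $\cat J\mapsto\loc{\cat J}$ identifies $\Thickid(\C^c)$ with the poset of localizing ideals generated by compact objects.

The modules in $F(\C^c)$ are compact and dualizable, and they generate because $U$ is conservative. So $\Mod{A}(\C)$ is again rigidly-compactly generated, with compact part $\thick{F(\C^c)}$. Under the identification above, base change $\cat J\mapsto\thickid{F(\cat J)}$ of thick ideals becomes $F_*$. If $A$ is compact, then $U$ preserves compact objects, since $UF\simeq A\otimes-$ does.
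\end{recollection}

\begin{proposition}\label{prop:compact}
Let $A$ be descendable and compact, and let $\cat I\in\Locid(\C)$. If $F_*\cat I$ is generated by compact objects, then so is $\cat I$.
\end{proposition}

\begin{proof}
Write $F_*\cat I=\locid{\cat E}$ with $\cat E$ a set of compact modules. For any $\cat I'\in\Locid(\C)$, Corollary~\ref{cor:retract} and Lemma~\ref{lem:key} give
\[
\cat I\subseteq\cat I'\iff F_*\cat I\subseteq F_*\cat I'\iff U(\cat E)\subseteq\cat I'.
\]
So $\cat I=\locid{U(\cat E)}$, and the objects of $U(\cat E)$ are compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(c)]
Apply Remark~\ref{rem:restrict}, using Recollection~\ref{rec:neeman} and Proposition~\ref{prop:compact}.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. Recall that the telescope conjecture asks that every smashing ideal be generated by compact objects.

\begin{corollary}
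For $A$ descendable and compact, the telescope conjecture for $\Mod{A}(\C)$ implies the telescope conjecture for $\C$.
\end{corollary}

\begin{proof}
If $\cat I$ is smashing then so is $F_*\cat I$, and Proposition~\ref{prop:compact} applies.
\end{proof}

\section{Descent for Balmer spectra}

\begin{recollection}\label{rec:balmer}
We use the following facts from \cite[\S2]{Bal05}. The sets $\supp(a)=\{\cat P\mid a\notin\cat P\}$ form a basis of closed sets of the Balmer spectrum. The closure of a prime consists of the primes contained in it. If a thick ideal is disjoint from a \emph{multiplicative} collection, meaning one that contains the unit and is closed under $\otimes$, then it lies in a prime disjoint from that collection \cite[Lemma~2.2]{Bal05}.

Write $\varphi,\psi,\xi$ for the maps on spectra induced by $F,G,H$. Thus $\varphi(\cat Q)=F^{-1}\cat Q$ and $\varphi^{-1}\supp(x)=\supp(Fx)$, and we have $\varphi\psi=\varphi\xi$.
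\end{recollection}

For forms of the next lemma, see \cite[Theorem~3.4]{Bal16}, \cite[Theorem~1.7]{Bal18} and \cite[\S13]{BCHS}.

\begin{lemma}\label{lem:image}
Let $A$ be compact, let $\cat M$ be a multiplicative collection of compact $A$-modules, and put $K=\bigcap_{m\in\cat M}\supp(m)$. Then $\varphi(K)=\bigcap_{m\in\cat M}\supp(Um)$.
\end{lemma}

\begin{proof}
Let $\cat P\in\Spc(\C^c)$. By Lemma~\ref{lem:key} and Recollection~\ref{rec:neeman}, a compact module $m$ lies in $\thickid{F(\cat P)}$ if and only if $Um\in\cat P$. If $\cat P=\varphi(\cat Q)$ with $\cat Q\in K$, then $\thickid{F(\cat P)}\subseteq\cat Q$, so $Um\notin\cat P$ for all $m\in\cat M$.

Conversely, suppose $Um\notin\cat P$ for all $m\in\cat M$. The modules $m\otimes_AFx$ with $m\in\cat M$ and $x\in\C^c\setminus\cat P$ form a multiplicative collection. It is disjoint from $\thickid{F(\cat P)}$, because $Um\otimes x\notin\cat P$. So some prime $\cat Q\supseteq F(\cat P)$ avoids it. Taking $x=\unit$ shows $\cat Q\in K$, and taking $m=A$ shows $\varphi(\cat Q)=\cat P$.
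\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every closed subset $K$ of $\Spc(\Mod{A}(\C)^c)$ has the form in Lemma~\ref{lem:image}, with $\cat M=\{m\mid K\subseteq\supp(m)\}$. So $\varphi$ is a closed map. Taking $\cat M=\{A\}$ shows that its image is $\supp(A)$. Applying the lemma to both $F$ and $G$, and using \eqref{eq:BC}, we get
\[
\varphi^{-1}\varphi(K)=\bigcap_{m\in\cat M}\supp(FUm)=\bigcap_{m\in\cat M}\supp(VHm)=\psi(\xi^{-1}K).
\]

Fix $\cat P\in\supp(A)$. The fiber $\varphi^{-1}(\cat P)$ is closed under intersections of chains, so it has a minimal element $\cat Q$. Take $K$ to be the closure of $\cat Q$. By the display, every $\cat Q'$ in the fiber equals $\psi(\cat R)$ for some $\cat R$ with $\xi(\cat R)\subseteq\cat Q$. Since $\varphi\xi=\varphi\psi$, the prime $\xi(\cat R)$ also lies in the fiber, so it equals $\cat Q$. Thus the coequalizer relation identifies the whole fiber with $\cat Q$, and we have a coequalizer of sets.

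A closed continuous surjection is a quotient map, so we also have a coequalizer of topological spaces. Finally, let $\theta$ be a map out of $\supp(A)$ such that $\theta\varphi$ is spectral. For a quasi-compact open $O$, the open set $\theta^{-1}(O)=\varphi((\theta\varphi)^{-1}O)$ is quasi-compact. So $\theta$ is spectral, and we have a coequalizer of spectral spaces.
\end{proof}

\section{Descent for stratification}

\begin{recollection}
We recall the following from \cite[\S\S5--7]{BF11} and \cite[\S\S1--3]{BHS23}. A subset $S\subseteq\Spc(\C^c)$ is \emph{weakly visible} if it is a difference of two Thomason subsets. It then has an associated object $g_S$, which is zero only for $S=\varnothing$. These objects satisfy $g_S\otimes g_{S'}\simeq g_{S\cap S'}$ and $Fg_S\simeq g_{\varphi^{-1}S}$.

The spectrum is \emph{weakly noetherian} if all its points are weakly visible, as is the case when it is noetherian. One then sets $\Supp(x)=\{\cat P\mid g_{\cat P}\otimes x\neq0\}$. The support of a localizing ideal is the union of the supports of its objects, or equivalently of any generators. So $\cat I_T\coloneqq\locid{g_{\cat P}\mid\cat P\in T}$ has support $T$, for any subset $T$. We call $\C$ \emph{stratified} if its spectrum is weakly noetherian and $\Supp$ is injective on $\Locid(\C)$. Equivalently, every localizing ideal is of the form $\cat I_T$.
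\end{recollection}

The next theorem is \cite[Theorem~D]{BCHNPS}. As in \cite[\S12]{BCHNPS}, we assume that $\Spc(\C^c)$ is weakly noetherian, so that $\Supp$ is defined. We need no hypothesis on $\Mod{A\otimes A}(\C)$.

\begin{theorem}\label{thm:strat}
Let $A$ be descendable, let $\Mod{A}(\C)$ be stratified, and let $\Spc(\C^c)$ be weakly noetherian. The following are equivalent:
\begin{enumerate}
\item $\C$ is stratified;
\item $\Supp(Fx)=\varphi^{-1}\Supp(x)$ for all $x\in\C$;
\item $\varphi$ is a coequalizer of $\psi$ and $\xi$ in sets.
\end{enumerate}
\end{theorem}

\begin{proof}
For points $\cat Q,\cat Q'$ of $\Spc(\Mod{A}(\C)^c)$, the module
\[
VHg_{\cat Q}\otimes_Ag_{\cat Q'}\simeq V(Hg_{\cat Q}\otimes_{A\otimes A}Gg_{\cat Q'})
\]
is nonzero exactly when $\xi^{-1}(\cat Q)$ meets $\psi^{-1}(\cat Q')$. So $\Supp(VHg_{\cat Q})=\psi(\xi^{-1}(\cat Q))$.

Let $\cat L$ be the localizing ideal of $\Mod{A}(\C)$ with support $S$. It is generated by the $g_{\cat Q}$ with $\cat Q\in S$, and it consists of all modules supported in $S$. Since $G_*\cat L=V^{-1}\cat L$, we have $H_*\cat L\subseteq G_*\cat L$ if and only if $\xi^{-1}S\subseteq\psi^{-1}S$. By symmetry and Theorem~\ref{thm:A}(a), the map
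\[
\beta\colon\Locid(\C)\to\{S\mid\xi^{-1}S=\psi^{-1}S\},\qquad\cat I\mapsto\Supp(F_*\cat I)
\]
is a bijection. It sends $\cat I_T$ to $\varphi^{-1}T$. In particular $\varphi$ is surjective, as $\cat I_{\{\cat P\}}\neq0$ for every $\cat P$.

Thus (a) holds if and only if every $S$ with $\xi^{-1}S=\psi^{-1}S$ has the form $\varphi^{-1}T$, which is (c). If (a) holds, applying $\beta$ to $\locid{x}=\cat I_{\Supp(x)}$ gives (b). If (b) holds, then the injective map $\beta$ factors through $\Supp$, which gives (a).
\end{proof}

\begin{corollary}\label{cor:finite}
Let $A$ be descendable and compact, and let $\Mod{A}(\C)$ be stratified. If $\Spc(\C^c)$ is weakly noetherian, then $\C$ is stratified. If $\Spc(\Mod{A}(\C)^c)$ is noetherian, then $\Spc(\C^c)$ is noetherian and $\C$ is stratified.
\end{corollary}

\begin{proof}
By Recollection~\ref{rec:neeman}, $A$ generates $\C^c$ as a thick ideal, so $\supp(A)=\Spc(\C^c)$. Now combine Theorems~\ref{thm:B} and~\ref{thm:strat}, noting that a quotient of a noetherian space is noetherian.
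\end{proof}

The second assertion was proved in \cite[Theorem~G]{BHSZ} using the homological spectrum.

\begin{example}
Consider a faithful Galois extension, either in $\C$ with a finite Galois group or of commutative ring spectra with a compact Lie Galois group. It is dualizable (\cite[Proposition~6.14]{Mat16}, \cite[Proposition~6.2.1]{Rog08}), hence compact, and it is descendable \cite[Theorem~3.38]{Mat16}. So Corollary~\ref{cor:finite} applies. For a finite group $\Gamma$, the equivalence $A\otimes A\simeq\prod_\Gamma A$ identifies $\psi$ and $\xi$ with the projection and the action. Theorem~\ref{thm:B} then gives $\Spc(\C^c)\cong\Spc(\Mod{A}(\C)^c)/\Gamma$. This recovers \cite[Theorems~E and~F]{BCHNPS}.
\end{example}

\end{document}
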